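\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{prop}[theo]{\sc Proposition}
\newtheorem{lemm}[theo]{\sc Lemma}
\newtheorem{coro}[theo]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{\sc Remark}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\E{\mathbb E}\def\P{\mathbb P}\def\G{\mathbb G}
\def\cM{\mathcal M}\def\cC{\mathcal C}\def\cD{\mathcal D}\def\cG{\mathcal G}
\def\ba{\mathbf a}\def\eps{\varepsilon}\def\one{\mathbf 1}\def\gs{\mathfrak n}
\def\Cov{\operatorname{Cov}}\def\Vol{\operatorname{Vol}}

\title[Local limit theorems with a fixed denominator]
{Local limit theorems for simultaneous Diophantine approximations with a fixed denominator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the hits into shrinking targets of $r$ linear forms in $d$ variables whose coefficients are random fractions with one prescribed denominator $q$. For $(d,r)\ne(1,1)$ and every large $q$, prime or not, we prove a Gaussian local limit theorem, valid up to the height at which the count saturates. We prove the same for the number of best simultaneous approximations of a random vector with denominator $q$ in dimension at least two. A local limit theorem for real coefficients follows.
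\end{abstract}
\maketitle

\section{Introduction}
\subsection{Results.}
A basic quantity in metric Diophantine approximation is the number of times a system of linear forms comes close to an integer vector. Let $\ba$ be a real $r\times d$ matrix and $n=d+r$. Fix $c>0$ and norms on $\R^d$ and $\R^r$, both written $|\cdot|$, for which nonzero integer vectors have norm at least $1$. Let $\omega_d,\omega_r$ be the volumes of their unit balls. Put
\[
U_N(\ba)=\tfrac12\#\{(k,p)\in\Z^d\times\Z^r:\ 0<|k|<N,\ \ 0<|\ba k+p|\le c|k|^{-d/r}\}.
\]
The factor $\frac12$ accounts for the symmetry $(k,p)\mapsto(-k,-p)$.

Dolgopyat, Fayad and Vinogradov \cite{DFV} proved a Central Limit Theorem (CLT) for such counts when $n\ge3$. Bj\"orklund and Gorodnik \cite{BG} extended it to weights; see \cite{ADG,BFG,Li} for recent inhomogeneous and multiplicative versions. In these works the coefficients are real and the laws converge weakly.

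Here we take $\ba=A/q$, where $q$ is a given integer and $A$ is uniformly distributed among the $r\times d$ matrices modulo $q$. Thus we count small solutions of random linear congruences. Comparison with a real matrix works only up to height $q^{r/n}$, where the digits of $A/q$ run out, but solutions keep appearing up to height
\[
N_q=q^{\min(1,r/d)}.
\]
We find the probability of each individual value of the count in this whole range. Write
\[
\gs_{\alpha,\sigma}(j,T)=\frac1{\sigma\sqrt{2\pi T}}\exp\Big(-\frac{(j-\alpha T)^2}{2\sigma^2T}\Big).
\]

\begin{theo}\label{ThU}
Let $(d,r)\ne(1,1)$ and $\eps>0$. Uniformly in $q\ge2$, in $q^\eps\le N\le N_q$ and in $j\in\Z$,
\[
\P\big(U_N(A/q)=j\big)=\gs_{\alpha_U,\sigma_U}(j,\ln N)+O\big((\ln N)^{-1+\eps}\big),
\]
where
\begin{equation}\label{Const}
\alpha_U=\tfrac12d\,\omega_d\,\omega_r\,c^r,\qquad
\sigma_U^2=\alpha_U\Big(\frac{2\zeta(n-1)}{\zeta(n)}-1\Big).
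\end{equation}
\end{theo}

\begin{rema}
The exponent in $N_q$ is sharp. If $r\le d$, there is no solution with $|k|>(cq)^{r/d}$. If $r>d$ and $q$ is prime, a solution with $|k|>q^{1+\eps}$ puts one of $O(q^{r-d-\eps d})$ nonzero vectors in the column space of $A$. This has probability $O(q^{-\eps d})$.
\end{rema}

Next let $d=1$, and let $\langle\cdot\rangle$ be the Euclidean distance to $\Z^r$. The number of best simultaneous approximations of $\ba\in\mathbb Q^r$ is
\[
B(\ba)=\#\big\{k\ge1:\ \langle k\ba\rangle<\min\big(1,\langle\ba\rangle,\dots,\langle(k-1)\ba\rangle\big)\big\}.
\]

\begin{theo}\label{ThB}
Let $r\ge2$ and let $A$ be uniformly distributed in $(\Z/q\Z)^r$. There are $\alpha_B,\sigma_B>0$ such that for each $\eps>0$, uniformly in $q\ge2$ and $j\in\Z$,
\[
\P\big(B(A/q)=j\big)=\gs_{\alpha_B,\sigma_B}(j,\ln q)+O\big((\ln q)^{-1+\eps}\big).
\]
\end{theo}

\begin{theo}\label{ThMod}
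There is $\delta>0$ such that, for each fixed $m\ge2$, the counts in Theorems \ref{ThU} and \ref{ThB} lie in any given class modulo $m$ with probability $\frac1m+O(\exp(-(\ln q)^\delta))$.
\end{theo}

Theorem \ref{ThU} also sharpens the homogeneous CLT of \cite{DFV} for balls.

\begin{theo}\label{ThReal}
Let $(d,r)\neq(1,1)$ and let $\ba$ be uniformly distributed in $[0,1]^{dr}$. For each $\eps>0$, uniformly in $j$,
\[
\P(U_N(\ba)=j)=\gs_{\alpha_U,\sigma_U}(j,\ln N)+O((\ln N)^{-1+\eps}).
\]
\end{theo}

\begin{rema}
For $r=1$, $B(A/q)$ is essentially the number of steps in Euclid's algorithm. Heilbronn \cite{Hei} found its mean. Hensley \cite{Hen} and Baladi and Vall\'ee \cite{BV} proved central and local limit theorems after averaging over $q$. The CLT for each single $q$ is a very recent theorem of Kim and Lee \cite{KL}, which rests on Zhang's expansion theorem for $SL_2(\Z/q\Z)$ \cite{Zh}. To our knowledge the local theorem for each $q$ is open in dimension one, and our method does not reach it. In higher dimension the results we know for a fixed denominator concern equidistribution, as in \cite{DS2}, rather than fluctuations.
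\end{rema}

\subsection{Plan of the paper.}
Section \ref{ScLat} states a local limit theorem on the space of lattices, and Section \ref{ScDani} deduces the theorems above from it.

The trajectory attached to $A/q$ has two halves, each nearly invariant under one of two opposite groups of integer shears. This decomposition is familiar in dimension one \cite{DS1,KL,Sh}. For a CLT one can discard the middle of the trajectory, but for a local theorem one cannot. The new ingredient is that, when $n\ge3$, two of these shears generate a Heisenberg group. Two applications of van der Corput's inequality then remove the second half and keep the middle as a harmless weight (Section \ref{ScAbs}). No expansion theorem is needed.

Section \ref{ScPre} compares each half with a Haar random trajectory. Section \ref{ScProof} estimates the characteristic function. The cancellation at large frequencies comes from a temporal distance function, an idea from \cite{Do}. The constants \eqref{Const} are computed in Section \ref{ScVar}, and the Appendix contains the counting estimates modulo $q$.

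\section{Local limit theorems on the space of lattices.}\label{ScLat}

\subsection{Notation}
Let $n\ge3$, $\G=SL_n(\R)$, and let $\cM$ be the space of unimodular lattices in $\R^n$, with Haar probability measure $\mu$. Distances on $\cM$ come from a right invariant metric on $\G$. Let $\lambda(\Lambda)$ be the least sup norm of a nonzero vector of $\Lambda$. Vectors are written $(x,y)\in\R^d\times\R^r$. Put
\[
g^t=\begin{pmatrix}2^{-tr/n}I_d&0\\0&2^{td/n}I_r\end{pmatrix},\quad
u(B)=\begin{pmatrix}I_d&0\\B&I_r\end{pmatrix},\quad
v(B)=\begin{pmatrix}I_d&B\\0&I_r\end{pmatrix}.
\]
Then $g^tu(B)g^{-t}=u(2^tB)$ and $g^tv(B)g^{-t}=v(2^{-t}B)$.

We single out three elementary shears. Let $u_s$ add $sx_1$ to $y_1$. If $r\ge2$, let $v_s$ add $sy_2$ to $x_1$, and let $z_s$ add $sy_2$ to $y_1$. If $r=1$, let $v_s$ add $sy_1$ to $x_2$, and let $z_s$ add $-sx_1$ to $x_2$. In both cases $z_s$ commutes with $u_{s'}$, $v_b$ and $g^t$, and
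\begin{equation}\label{Heis}
u_sv_b=v_bu_sz_{sb}.
\end{equation}

Let $\nu$ be the uniform measure on the lattices $q^{-r/n}\Lambda'$, where $\Lambda'\subset\Z^n$ and $\Z^n/\Lambda'\simeq(\Z/q\Z)^r$. It is invariant under $SL_n(\Z)$. Its support contains the set $\cC$ of lattices
\[
\Lambda_A=q^{-r/n}\{(k,Ak+qp):k\in\Z^d,\ p\in\Z^r\}.
\]
The set $\cC$ is invariant under the integer matrices $u(B)$ and $z_s$. The symbols $\P$ and $\E$ refer to $\nu$ conditioned on $\cC$. Put
\[
L=\log_2q,\qquad L_+=L\,\frac{\min(d,r)}{\max(d,r)} .
\]

A \emph{counting rule} is a family of Borel functions $S_I:\cM\to\Z_{\ge0}$, indexed by bounded intervals, additive in $I$, and such that $S_I\circ g^t=S_{I+t}$. Put $f=S_{[0,1)}$. We impose four conditions. In the first two, $J$ is an arbitrary subinterval of $[0,1]$.

\begin{enumerate}
\item[(H1)] $f\in L^p(\mu)$ for all $p<3$. Moreover $\mu(\cD_J(\eta))\ll\eta$, where $\cD_J(\eta)$ is the set of $\Lambda$ such that $S_J$ is not constant on $\{h\Lambda:\|h-1\|\le\eta\}$.
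\item[(H2)] Let $w_s$ be an elementary shear of the form $u(B)$ or $v(B)$. Then $[0,2]$ splits into $O(\lambda(\Lambda)^{-C})$ intervals, possibly points, on which $s\mapsto S_J(w_s\Lambda)$ is constant.
\item[(H3)] $\nu(S_I)\ll\log L$ if $I$ has length at most $1$, and $\nu(S_I)=0$ if $I\subset(-\infty,-L)$.
\end{enumerate}

By (H1),
\begin{equation}\label{Move}
\mu(S_I\circ h\ne S_I)\ll\sum_{t\in\Z:\ [t,t+1)\cap I\ne\emptyset}\|g^thg^{-t}-1\|.
\end{equation}
This is $O(|s|2^t)$ if $h=u_s$ and $I\subset(-\infty,t]$. It is $O(|b|2^{-t})$ if $h=v_b$ and $I\subset[t,\infty)$.

Given $s_0,b_0\in(0,1]$, put $u=u_{s_0}$, $v=v_{b_0}$ and consider the hexagon
\[
h_0=1,\quad h_1=v,\quad h_2=uv,\quad h_3=v^{-2}uv,\quad h_4=uv^{-2}uv,\quad h_5=vh_4 .
\]
By \eqref{Heis}, $h_5=u^2$, so its sides are alternately powers of $v$ and of $u$. Let $\Delta_I=\sum_{i=0}^5(-1)^iS_I\circ h_i$. Pairing the terms along either family of sides gives
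\begin{equation}\label{Tail}
\mu(\Delta_I\ne0)\ll\min(s_02^j,\,b_02^{-j})\quad\text{for }I\subset[j,j+1].
\end{equation}
Hence $\Delta=\sum_{j\in\Z}\Delta_{[j,j+1)}$ is almost surely a finite sum. The last condition excludes periodicity.

\begin{enumerate}
\item[(H4)] For some $b_0$ and some dyadic rational $s_0$, both $\{\Delta=0\}$ and $\{|\Delta|=1\}$ have positive Haar measure.
\end{enumerate}

\subsection{Results for the space of lattices}
Fix a counting rule satisfying (H1)--(H4) and $\eps>0$. Let
\[
-L+\eps L\le\tau\le L_++1,\qquad T=L+\tau,\qquad S=S_{[-L,\tau)},
\]
and put
\[
\alpha=\mu(f),\qquad\sigma^2=\sum_{j\in\Z}\Cov_\mu(f,f\circ g^j).
\]

\begin{theo}\label{ThLat}
We have $\sigma>0$, and $\P(S=j)=\gs_{\alpha,\sigma}(j,T)+O(L^{-1+\eps})$ uniformly in $\tau$ and $j$.
\end{theo}

Throughout, $q$ is large and $\ell=\lceil L^\gamma\rceil$, where $0<\gamma\le1/20$ is fixed. The letters $C$ and $\kappa$ denote large and small positive constants, independent of $q$. A quantity is \emph{negligible} if it is $O(e^{-\kappa\ell})$, and $\approx$ means equality up to a negligible quantity. Multiplying by a power of $L$ preserves negligibility. Theorem \ref{ThLat} follows from two estimates.

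\begin{prop}\label{Major}
If $|\theta|\le\ell^3L^{-1/2}$, then
$\E e^{i\theta S}=e^{i\theta\alpha T-\theta^2\sigma^2T/2}+O(\ell^{20}L^{-1/2})$.
\end{prop}

\begin{prop}\label{Minor}
If $\ell^3L^{-1/2}\le|\theta|\le\pi$, then $\E e^{i\theta S}$ is negligible.
\end{prop}

\section{Diagonal actions and Diophantine approximations.}\label{ScDani}

\subsection{Dani correspondence.}
Define the \emph{time} of a vector $(x,y)$ with $x\ne0$ to be $\frac nr\log_2|x|$. The vector of $\Lambda_A$ indexed by $(k,p)$ has time $\frac nr\log_2|k|-L\ge-L$. Height $N_q$ corresponds to time $L_+$.

\emph{First rule.} Let $E=\{(x,y):0<|x|^d|y|^r\le c^r\}$, and let $E_I$ be the part of $E$ with time in $I$. Put $S_I(\Lambda)=\frac12\#(\Lambda\cap E_I)$. Then $U_N(A/q)=S(\Lambda_A)$ with $T=\frac nr\log_2N$.

The set $E_J$ is bounded, and the $\eta$-neighborhood of its boundary has volume $O(\eta)$. So (H1) follows from Proposition \ref{Rogers}(a),(c). For (H2), only $O(\lambda(\Lambda)^{-n})$ vectors matter. Along a shear one of $|x|,|y|$ is constant and the other is convex, so each vector enters and leaves $E_J$ a bounded number of times. Condition (H3) follows from Lemma \ref{Count}(b).

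\emph{Second rule.} Let $d=1$ and use Euclidean norms. A nonzero vector $(x,y)\in\Lambda$ is \emph{minimal} if no nonzero $(x',y')\in\Lambda$ has $|x'|\le|x|$ and $|y'|\le|y|$ with one inequality strict. Let $S_I(\Lambda)$ be the number of distinct times in $I$ of minimal vectors. Then $B(A/q)=S(\Lambda_A)$ with $\tau=L_++1$, so that $T=\frac nr\log_2q+1$.

Here $f$ is bounded. Indeed, let $(x_0,y_0)$ be the first minimal vector with time in $[0,1)$. The later ones have $|x|<2$ and $|y|<|y_0|$. If there were too many of them, two would differ by a vector with $|x|<1$ and $|y|<|y_0|$, against minimality. This gives (H3).

By Minkowski's theorem, $S_J$ depends only on the primitive vectors in a fixed ball. It is determined by comparing their $|x|$ with the endpoints of the window, and their $|x|$ and $|y|$ with each other. By Proposition \ref{Rogers}(a),(b), a tie to within $O(\eta)$ has probability $O(\eta)$. This gives (H1). Along a shear each comparison is the sign of a polynomial of degree at most two, which gives (H2).

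\subsection{Aperiodicity.}
\begin{lemm}
The first rule satisfies (H4).
\end{lemm}

\begin{proof}
Take $s_0=b_0$ small. Let $\varrho(x,y)=(c^r|x|^{-d}|y|^{-r})^{1/n}$. A vector $w$ has $\lfloor\varrho(w)\rfloor$ positive multiples in $E$. The function $\sum_i(-1)^i\one_{E_{[j,j+1)}}\circ h_i$ has $L^1$ norm $O(s_02^{-|j|})$, by the pairing used in \eqref{Tail}. Summing over $j$ and over multiples gives, almost surely,
\[
\Delta(\Lambda)=\sum_{\pm w\in\Lambda\ \rm primitive}\psi(w),\qquad
\psi(w)=\sum_{i=0}^5(-1)^i\lfloor\varrho(h_iw)\rfloor,\qquad\|\psi\|_1\ll s_0.
\]
Let $V$ and $V_1$ be the expected numbers of primitive pairs $\pm w$ in $\{\psi\ne0\}$ and in $\{\psi=1\}$. For small $s_0$ we have $V<1$, so $\mu(\Delta=0)\geq1-V>0$. By Proposition \ref{Rogers}(b), $\mu(\Delta=1)\ge V_1-V_1V$. It remains to show that $V_1>0$.

Let $\delta>0$ be small. If $r\ge2$, take $w=(e_1,\delta e_2)$. Then $\varrho(w)\to\infty$ as $\delta\to0$, and $\varrho(h_1w)<\varrho(w)$, while $\varrho(h_iw)$ stays bounded for $2\le i\le5$. If $r=1$, take $w=(\delta e_1,1)$; the same holds with $h_1$ and $h_5$ exchanged. In both cases $\varrho(h_iw)$ is largest only for $i=0$. Rescale $w$ so that $1<\varrho(w)<2$ and the other five values are below $1$. Then $\psi=1$ near $w$.
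\end{proof}

\begin{lemm}
The second rule satisfies (H4).
\end{lemm}

\begin{proof}
Take $s_0=1/16$ and $b_0=b$ small. By \eqref{Tail}, $\mu(\Delta\ne0)\ll\sqrt b$. So it suffices to show that $\mu(\Delta=1)>0$. Put
\[
w_0=\Big(0,\frac{e_1+e_2}{\sqrt2}\Big),\qquad w_1=\Big(1,\frac{e_1-e_2}{10\sqrt2}\Big).
\]
Since $n\ge3$, for a small fixed $\delta$ there is $\Lambda_0\in\cM$ containing $\delta w_0$ and $\delta w_1$ whose vectors of length at most $10\delta$ all lie in the group they generate. We measure lengths in units of $\delta$.

Let $\Lambda=h\Lambda_0$, with $h$ in a small fixed neighborhood of the identity, and keep the names $w_0,w_1$ for the perturbed vectors. Put $\beta=b\,y_2(w_0)$ and require $-\beta<x(w_0)<0$. These lattices form a set of measure $\gg b$.

For $i=0,\dots,5$, the coordinate $x(h_iw_0)$ equals $x(w_0)$ plus $0,\beta,\beta,-\beta,-\beta,0$ respectively. So it is positive for $i=1,2$ and negative otherwise. The vector $y(h_iw_1)$ is close to $y(w_1)+\lfloor i/2\rfloor e_1/16$ and has norm less than $1/4$. We split $\Delta$ according to three ranges of $|x|$.

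(i) $2b<|x|\le3/2$. Up to sign, the minimal vectors of $h_i\Lambda$ in this range are $h_iw_1$ and at most one more. The candidate is the one of $h_i(w_1\pm w_0)$ with smaller $|x|$, and it is minimal exactly when its $|y|$ is less than $|y(h_iw_0)|$.

For $i=0,1$ this fails, because $y(w_1)$ is nearly orthogonal to $y(w_0)$. For $i\ge2$ it holds for $w_1-w_0$, since $(\frac1{10}+\frac18)^2<\frac{\sqrt2}{16}$, and it fails for $w_1+w_0$. So the extra vector occurs only for $i=2$, and this range contributes $1$.

(ii) $|x|>3/2$. Minimal vectors in this range have $|y|<1/4$. For even $i$, the passage from $h_i\Lambda$ to $h_{i+1}\Lambda$ preserves $y$ and changes their $|x|$ by at most $b$. If it changed the minimality of such a vector $w$, there would be $w'$ such that one of $w\pm w'$ is nonzero and has $|x|\le2b$ and $|y|<1/2$. The lattice has no such vector. Nor does it have a vector with $|y|<1/4$ and $|x|$ within $b$ of $3/2$. So the same vectors are minimal in both lattices. One of them crosses a cutoff at time $j$ with probability $O(2^{-j})$. Hence this range contributes $0$ almost surely.

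(iii) $|x|\le2b$. By \eqref{Tail}, this range contributes $0$ outside a set of measure $O(b^{n/r})=o(b)$.
\end{proof}

Theorems \ref{ThU} and \ref{ThB} now follow from Theorem \ref{ThLat}; changing $T$ by $O(1)$ changes $\gs$ by $O(1/T)$. The formulas \eqref{Const} are derived in Section \ref{ScVar}. Theorem \ref{ThMod} follows from Proposition \ref{Minor} with $\theta\in\frac{2\pi}m\Z$.

\subsection{Real coefficients.}
Take $q=\lceil N\rceil^{d+2}$, and obtain $A$ by rounding the entries of $q\ba$ down. For $0<|k|<N$, the point $\ba k$ is uniform modulo $\Z^r$ and lies within $O(N/q)$ of $Ak/q$. So $k$ contributes differently to $U_N(\ba)$ and to $U_N(A/q)$ with probability $O(N/q)$. The two counts therefore agree with probability $1-O(1/N)$, and Theorem \ref{ThReal} follows from Theorem \ref{ThU}.

\section{An abstract inequality}\label{ScAbs}

In this section $\nu$ is any probability measure, and $u_s,v_s,z_s$ $(s\in\Z)$ are measure preserving actions such that $z$ commutes with $u$ and $v$ and \eqref{Heis} holds.

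\begin{prop}\label{VdC}
Let $F,M,G$ be bounded by $1$ and let $R\ge4$. Suppose that
\[
\nu(|F\circ u_s-F|)\le\delta,\qquad\nu(|G\circ v_s-G|)\le\delta\qquad(1\le s\le R).
\]
Then there are integers $b,s\in[\sqrt R,R]$ such that
\[
|\nu(FMG)|^4\ll\delta+R^{-1/2}+\big|\nu\big((F\circ z_{sb})\,\bar F\,M^*\big)\big|,
\]
where $M^*=\bar M\,(M\circ v_b)\,(M\circ u_sz_{sb})\,(\bar M\circ v_bu_sz_{sb})$.
\end{prop}

\begin{proof}
Let $w_s$ be a measure preserving $\Z$-action and let $\Phi,\Psi$ be bounded by $1$. Suppose $\nu(|\Psi\circ w_s-\Psi|)\le\delta$ for $1\le s\le R$. In $\nu(\Phi\Psi)$ we may replace $\Phi$ by the average of the $\Phi\circ w_s$, at a cost $\delta$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{VdC1}
|\nu(\Phi\Psi)|^2\ll\delta+R^{-1/2}+\max_{\sqrt R\le s\le R}|\nu((\Phi\circ w_s)\bar\Phi)|.
\end{equation}

Apply this with $w=v$, $\Phi=FM$ and $\Psi=G$. We are left with $\nu\big((F\circ v_b)\bar FM_b\big)$, where $M_b=(M\circ v_b)\bar M$. By \eqref{Heis}, $F\circ v_b$ is invariant up to $\delta$ under
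\[
w_s=v_b^{-1}u_sv_b=u_sz_{sb}.
\]
Take complex conjugates and apply \eqref{VdC1} again, with $\Phi=F\bar M_b$ and $\Psi=\bar F\circ v_b$. We are left with $\nu((F\circ u_sz_{sb})\bar FM^*)$. Removing $u_s$ from the first factor costs at most $\delta$.
\end{proof}

\section{Preliminaries on diagonal actions and Siegel transforms.}\label{ScPre}

\subsection{Mean values}
We use the following known results.

\begin{prop}\label{Rogers}
Let $n\ge3$, and let $\sum^*$ run over primitive vectors of $\Lambda$.

(a) \cite{Ro} For $\psi\ge0$, $\int\sum^*_w\psi(w)\,d\mu=\zeta(n)^{-1}\int\psi$.

(b) \cite{Ro} For $\psi\ge0$, $\int\sum^*_{w'\ne\pm w}\psi(w,w')\,d\mu=\zeta(n)^{-2}\iint\psi$.

(c) \cite[Section 3]{EMM} The number of lattice points in a bounded set belongs to $L^p(\mu)$ for $p<n$.

(d) \cite{COU} For bounded Lipschitz $\phi$,
$|\nu(\phi)-\mu(\phi)|\ll q^{-\kappa}(\|\phi\|_\infty+\operatorname{Lip}\phi)$.
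\end{prop}

For (d), note that $\nu(\phi)=T_q\phi(\Z^n)$ for a Hecke operator $T_q$. By \cite{COU}, $\|T_q\phi-\mu(\phi)\|_2\ll q^{-\kappa}\|\phi\|_2$. Since $T_q$ does not increase Lipschitz constants, averaging over a small ball around $\Z^n$ gives (d), with a smaller $\kappa$.

\subsection{Decay of correlations}
Norms $\|\cdot\|_p$ of functions on $\cM$ refer to $\mu$. Call $\phi$ \emph{$D$-regular along} a subgroup $H$ if
\[
\|\phi\|_2\le D,\qquad\|\phi\circ h-\phi\|_2\le D\|h-1\|^{1/4}\quad(h\in H).
\]
When $H=\G$ we just say $D$-regular.

Let $H\simeq SL_2(\R)$ act on two coordinates, and let $w_s\in H$ be an elementary shear. Since $n\ge3$, the representation of $H$ on the functions of mean zero is tempered \cite[Chapter V, \S3]{HT}. After smoothing along $H$, this gives
\begin{equation}\label{Mix}
|\Cov_\mu(\phi\circ w_s,\phi)|\ll D^2|s|^{-\kappa}\qquad\text{if $\phi$ is $D$-regular along $H$.}
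\end{equation}

\begin{lemm}\label{Decor}
Let $\phi$ be $D$-regular and $|\Phi|\le1$. Suppose that $\|\Phi\circ v_b-\Phi\|_2\le\delta$ for $0\le b\le R$, where $R\ge1$. Then
\[
|\mu(\phi\Phi)-\mu(\phi)\mu(\Phi)|\ll D(\delta+R^{-\kappa}).
\]
The same holds with $u$ in place of $v$.
\end{lemm}

\begin{proof}
At a cost $D\delta$ we may replace $\phi$ by $\frac1R\int_0^R\phi\circ v_b\,db$. By \eqref{Mix}, this average is within $O(DR^{-\kappa})$ of $\mu(\phi)$ in $L^2$.
\end{proof}

In particular, let $\Phi$ be bounded by $1$ and depend only on counts $S_I$ and $S_I\circ z_m$ with $I\subset[t,\infty)$, where $t\ge0$. By \eqref{Move} we may take $R=2^{t/2}$, and obtain
\begin{equation}\label{Future}
\mu(\phi\Phi)=\mu(\phi)\mu(\Phi)+O(D2^{-\kappa t}).
\end{equation}
Here $\Phi$ may involve several consecutive intervals $I$, each of length $1$, or a single interval of any length. Truncating $f$ at a small power of $2^{|j|}$ and using (H1), we deduce
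\begin{equation}\label{CovDecay}
\Cov_\mu(f,f\circ g^j)\ll2^{-\kappa|j|}.
\end{equation}

\subsection{Integer shears}
\begin{lemm}\label{Stable}
Let $B$ be an integer matrix with entries at most $2^{|t|-\ell/2}$ in absolute value.

(a) If $t\le0$ and $I\subset[-L,t]$, then $\nu(S_I\circ u(B)\ne S_I)$ is negligible.

(b) If $t\ge0$ and $I\subset[t,L_++1]$, then $\nu(S_I\circ v(B)\ne S_I)$ is negligible.
\end{lemm}

\begin{proof}
We prove (a); the proof of (b) is the same. By invariance of $\nu$ and additivity, we may assume that $u(B)=w_s$ is elementary with $s>0$, and that $I\subset[t',t'+1]$ with $-L\le t'\le t$. Let $R=\lceil2^{-t'}/s\rceil$, so that $R\ge2^{\ell/2}$. By invariance and (H2), for every $\eta$,
\[
\nu(S_I\circ w_s\ne S_I)=\frac1R\sum_{j=0}^{R-1}\nu\big(S_I\circ w_{(j+1)s}\ne S_I\circ w_{js}\big)
\ll\nu\big(\lambda(g^{t'}\Lambda)<\eta\big)+\frac{\eta^{-C}}R.
\]
Take $\eta=2^{-\kappa\ell}$ with $\kappa$ small, and apply Lemma \ref{Count}(c).
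\end{proof}

\subsection{Changing the measure}
The next lemma is a form of Margulis' thickening argument.

\begin{lemm}\label{Thick}
Let $-L\le t_0\le-2\ell$ and $|\Phi|\le1$. Suppose that $\nu(|\Phi\circ u(B)-\Phi|)$ is negligible, uniformly over integer $B$ with entries in $[0,2^{-t_0-\ell}]$. Then there is a $2^{C\ell}$-regular function $\chi$ with $\mu(\chi)\approx\nu(\Phi)$ such that
\begin{equation}\label{Transfer}
\nu(\Phi\Psi)\approx\mu\big((\chi\circ g^{t_0})\Psi\big)
\end{equation}
for every $\Psi$, bounded by $1$, of one of the following two kinds:

(a) $\Psi=\phi\circ g^t$, where $t_0\le t\le-\ell$ and $\operatorname{Lip}\phi\ll2^{\ell/2}$;

(b) $\Psi$ is a function of $S_I$ and $S_I\circ z_m$, where $I\subset[\max(t_0,-L+\ell^2),-\ell]$ and $m$ is an integer with $|m|\le2^{\ell/4}$.
\end{lemm}

\begin{proof}
Choose independently an integer matrix $B$ with entries uniform in $[0,\lfloor2^{-t_0-\ell}\rfloor)$, a real matrix $B'$ with entries uniform in $[0,1)$, and an element $p$ uniform in the ball of radius $2^{-\ell}$ in the block upper triangular subgroup of $\G$. Put $h=g^{-t_0}pg^{t_0}u(B')$. Then
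\begin{equation}\label{Small}
\|g^thg^{-t}-1\|\ll2^{-\ell}\qquad(t_0\le t\le-\ell).
\end{equation}
By invariance, $\nu(\Phi\Psi)\approx\nu(\Phi\cdot\Psi\circ u(B))$. We want to insert $h$ as well. Note that
\[
g^{t_0}hu(B)=p\,u\big(2^{t_0}(B+B')\big)\,g^{t_0}.
\]
The random element $p\,u(2^{t_0}(B+B'))$ is uniform, up to a smooth Jacobian, in a product of a ball and a cube of size $\asymp2^{-\ell}$. Its density on $\G$ is thus $O(2^{C\ell})$. A left translation by $h'$ near $1$ changes this density by $O(2^{C\ell}\|h'-1\|)$ in $L^1$.

On a bounded subset of $\G$, the map $h'\mapsto h'\Lambda$ has multiplicity $O(\lambda(\Lambda)^{-C})$. Hence, if $\lambda(g^{t_0}\Lambda)\ge2^{-\ell}$, the lattice $g^{t_0}hu(B)\Lambda$ has a $2^{C\ell}$-regular density $\chi_\Lambda$. By Lemma \ref{Count}(c) the other $\Lambda$ have negligible measure. Let $\chi$ be the integral of $\Phi(\Lambda)\chi_\Lambda$ over the good $\Lambda$ with respect to $\nu$.

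Then $\mu(\chi)\approx\nu(\Phi)$. Moreover \eqref{Transfer} holds as soon as $\nu(|\Psi\circ h-\Psi|)$ is negligible, uniformly in $h$. In case (a) this follows from \eqref{Small}.

Now let $-L+\ell^2\le t\le-\ell$. Apply case (a) with $\Phi=1$ and with $t-\ell^2$ in place of $t_0$. Then apply Lemma \ref{Decor} to $\mu(\chi\cdot\phi\circ g^{\ell^2})$, with $R=2^{\ell^2/2}$. This gives $\nu(\phi\circ g^t)\approx\mu(\phi)$.

For $\eta\asymp2^{-\ell/2}$, choose such a $\phi$ between the indicators of $\cD_J(\eta)$ and $\cD_J(C\eta)$. By (H1), $\nu(g^t\Lambda\in\cD_J(\eta))$ is negligible. In case (b), split $I$ into unit intervals. By \eqref{Small}, both $h$ and $z_mhz_m^{-1}$, conjugated by $g^t$, are within $O(2^{-\ell/2})$ of the identity. So $\Psi\circ h=\Psi$ outside a set of negligible $\nu$-measure.
\end{proof}

\begin{coro}\label{Halves}
Let $\Psi$ be a function of $S_I$ and $S_I\circ z_m$, bounded by $1$, where $m$ is an integer with $|m|\le2^{\ell/4}$.

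(a) If $I\subset[-L+\ell^2,-\ell]$, then $\nu(\one_\cC\Psi)\approx\nu(\cC)\mu(\Psi)$.

(b) If $I\subset[\ell,L_+-\ell^2]$, then $\nu(\Psi)\approx\mu(\Psi)$.
\end{coro}

\begin{proof}
For (a), use Lemma \ref{Thick} with $t_0=-L$ and $\Phi=\one_\cC$, and then \eqref{Future}. The error in \eqref{Future} is $O(2^{C\ell-\kappa\ell^2})$. For (b), repeat the argument with $\Phi=1$ and time reversed. That is, take $t_0=L_+$ and exchange $u$ with $v$, and upper with lower triangular matrices. All the inputs are symmetric under this exchange.
\end{proof}

\section{Proof of the local limit theorem}\label{ScProof}

\subsection{Small frequencies, Haar measure.}
\begin{lemm}\label{HaarCLT}
If $I$ has integer length $T'\ll L$ and $|\theta|\le\ell^3L^{-1/2}$, then
\[
\mu(e^{i\theta S_I})=e^{i\theta\alpha T'-\theta^2\sigma^2T'/2}+O(\ell^{20}L^{-1/2}).
\]
\end{lemm}

\begin{proof}
We use Lindeberg's method in the form given by Rio \cite{Rio}. Put $f^*=\min(f,L)$ and $\xi_j=f^*\circ g^j-\mu(f^*)$. Since $f\in L^{3-\gamma}$,
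\[
\|f-f^*\|_1\ll\ell L^{-2},\qquad\|f-f^*\|_2^2\ll\ell L^{-1},\qquad\|\xi_j\|_3^3\ll\ell .
\]
So it suffices to estimate $\varphi(k)=\mu(e^{i\theta(\xi_1+\dots+\xi_k)})$. For $k\le\ell^2$ we have $\varphi(k)=1+O(|\theta|\ell^2)$.

For larger $k$ put $\Sigma_j=\xi_j+\dots+\xi_k$ and $Z=\xi_0^2+2\sum_{1\le j<\ell}\xi_0\xi_j$. Then $\varphi(k+1)=\mu(e^{i\theta\xi_0}e^{i\theta\Sigma_1})$. Taylor's formula and H\"older's inequality give
\[
\varphi(k+1)-\varphi(k)=i\theta\,\mu(\xi_0e^{i\theta\Sigma_\ell})-\frac{\theta^2}2\mu(Ze^{i\theta\Sigma_{\ell^2}})+O(|\theta|^3\ell^4).
\]
The function $\xi_0$ is $O(L)$-regular, and $Z$ is $2^{C\ell}$-regular. By \eqref{Future} the first term is negligible, and
\[
\mu(Ze^{i\theta\Sigma_{\ell^2}})\approx\mu(Z)\mu(e^{i\theta\Sigma_{\ell^2}})=\mu(Z)\big(\varphi(k)+O(|\theta|\ell^2)\big).
\]
By \eqref{CovDecay}, $\mu(Z)=\sigma^2+O(\ell^2L^{-1/2})$. Therefore
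\[
\varphi(k+1)=e^{-\theta^2\sigma^2/2}\varphi(k)+O(\ell^{13}L^{-3/2}).
\]
Iterating proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{Major}.}
Let $I^-$ and $I^+$ be longest subintervals of integer length of
\[
[-L+\ell^2,\min(\tau,-\ell))\quad\text{and}\quad[\ell,\min(\tau,L_+-\ell^2)).
\]
The second may be empty. Put $F=e^{i\theta S_{I^-}}$ and $G=e^{i\theta S_{I^+}}$. The rest of $[-L,\tau)$ has length $O(\ell^2)$. By (H3) and Lemma \ref{Count}(a),
\[
\E e^{i\theta S}=\E(FG)+O(\ell^6L^{-1/2}).
\]
In view of Lemma \ref{HaarCLT}, it remains to prove that $\E(FG)\approx\mu(F)\mu(G)$.

Put $F'=\frac12\one_\cC(F-\mu(F))$. Apply Proposition \ref{VdC} to $F'$ and $G$, with $M=1$ and $R=2^{\ell/8}$. By Lemma \ref{Stable}, $\delta$ is negligible. For $R\le m\le R^2$, Corollary \ref{Halves}(a) gives
\[
\nu\big((F'\circ z_m)\bar F'\big)\approx\tfrac14\nu(\cC)\Cov_\mu(F\circ z_m,F).
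\]
The copy of $SL_2(\R)$ containing $z_m$ commutes with $g^t$. By \eqref{Move}, $F$ is $O(L)$-regular along it. So the covariance is negligible by \eqref{Mix}, and hence so is $\nu(F'G)$.

Now exchange $u$ and $v$, which replaces $z_m$ by $z_{-m}$. Apply the same argument to $\frac12(G-\mu(G))$ and the $u$-invariant function $\one_\cC$, using Corollary \ref{Halves}(b). It shows that $\nu(\one_\cC(G-\mu(G)))$ is negligible. Since $\nu(\cC)\gg1/\log L$, the two estimates give
\[
\E(FG)\approx\mu(F)\,\E(G)\approx\mu(F)\mu(G).\qquad\qed
\]

\subsection{Large frequencies, Haar measure.}
In the next proposition $W_I$ denotes either $S_I$, or $S_I\circ z_m-S_I$ with $2^{\ell/8}\le m\le2^{\ell/4}$. The function $M^*$ is either $1$, or a product of four functions $e^{\pm i\theta S_I}\circ h$ with $I\subset[-\ell,\ell]$ and $\|h^{\pm1}\|\le2^\ell$.

\begin{prop}\label{Cancel}
Let $-L\le t_1\le-\ell$, $t_0=t_1-L/\ell$ and $\ell^3L^{-1/2}\le|\theta|\le\pi$. Put $\Psi=e^{i\theta W_{[t_0,t_1)}}M^*$. There is an average $Q$ of operators $\Psi\mapsto\Psi\circ u_s$, over integers $0\le s\le2^{-t_0-\ell^2}$, such that
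\[
\|Q\Psi\|_2\ll2^{-\kappa\ell^2}.
\]
\end{prop}

\begin{proof}
In this proof a quantity is \emph{tiny} if it is $O(2^{-\kappa\ell^2})$. Let $K=\lfloor L/(4\ell^3)\rfloor$. For $1\le k\le K$ put
\[
j_k=\lfloor t_1\rfloor-(2k-1)\ell^2,\qquad I_k=[j_k-\ell^2,j_k+\ell^2),\qquad\Theta_k=e^{i\theta W_{I_k}}.
\]
Let $U_k$ and $V_k$ be composition with $u_{s_02^{-j_k}}$ and $v_{b_02^{j_k}}$, where $s_0,b_0$ come from (H4). The numbers $s_02^{-j_k}$ are integers, and their sum is at most $2^{-t_0-\ell^2}$. Define $Q=\prod_k\frac12(1+U_k)$ and
\[
\Phi_0=e^{i\theta W_{[j_1+\ell^2,\,t_1)}}M^*,\qquad\Phi_k=\tfrac12(1+U_k)(\Theta_k\Phi_{k-1}).
\]
By \eqref{Move}, $U_k$ changes the factors of $\Psi$ with times before $j_k-\ell^2$ only on a set of tiny measure. So $\|Q\Psi\|_2$ exceeds $\|\Phi_K\|_2$ by at most a tiny amount. We claim that
\begin{equation}\label{Step}
\|\Phi_k\|_2^2\le(1-\kappa\theta^2)\|\Phi_{k-1}\|_2^2+O(2^{-\kappa\ell^2}).
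\end{equation}
Since $\theta^2K\ge\ell^2$, this proves the proposition. Fix $k$ and write $\Phi=\Phi_{k-1}$.

\emph{Step 1: $\|\Phi\circ v_b-\Phi\|_2$ is tiny for $|b|\le2^{j_k+\ell^2/2}$.} The function $\Phi$ is an average of products of factors $\Phi_0\circ u_s$ and $\Theta_{k'}\circ u_s$, with $k'<k$ and $0\le s\ll2^{-j_k-2\ell^2}$. By \eqref{Heis}, $u_sv_b=h'u_s$ with $h'=v_bz_{sb}$. For $t\ge j_k+\ell^2$,
\[
\|g^th'g^{-t}-1\|\ll|b|2^{-t}+|sb|\ll2^{-\ell^2/2}.
\]
All the factors involve only such times $t$. The element $z_m$ commutes with $h'$. Conjugation by $g^th$ in $M^*$ costs at most $2^{C\ell}$. So the claim follows from \eqref{Move}.

\emph{Step 2: the hexagon.} The operator $\tilde U=\bar\Theta_kU_k\Theta_k$ is unitary, and
\begin{equation}\label{Parall}
\|\Phi_k\|_2^2=\|\Phi\|_2^2-\tfrac14\|\tilde U\Phi-\Phi\|_2^2 .
\end{equation}
Consider the product
\[
\mathcal H=V_k\,\tilde U\,V_k^{-2}\,\tilde U\,V_k\,\tilde U^{-2}.
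\]
It moves a point $\Lambda$ through the vertices $g^{-j_k}h_ig^{j_k}\Lambda$ and back to $\Lambda$. Along each $u$-side it collects the increment of $\theta W_{I_k}$ as a phase. So $\mathcal H$ is multiplication by
\[
\exp\Big(i\theta\sum_{a=0}^5(-1)^aW_{[-\ell^2,\ell^2)}\circ h_ag^{j_k}\Big).
\]
Put $\Delta'=\Delta$ or $\Delta'=\Delta\circ z_m-\Delta$, according to the choice of $W$, and let $\cG=\{|\Delta'|=1\}$. By \eqref{Tail}, the sum above equals $\Delta'\circ g^{j_k}$ outside a set of tiny measure. Also
\[
\|\mathcal H\Phi-\Phi\|_2\le4\|\tilde U\Phi-\Phi\|_2+4\|V_k\Phi-\Phi\|_2 .
\]
Using Step 1 and $|e^{i\theta}-1|\gg|\theta|$, we get
\begin{equation}\label{Gain}
\theta^2\mu\big((\one_\cG\circ g^{j_k})|\Phi|^2\big)\ll\|\tilde U\Phi-\Phi\|_2^2+2^{-\kappa\ell^2}.
\end{equation}

\emph{Step 3: $|\Phi|^2$ does not avoid $g^{-j_k}\cG$.} We have $\mu(\cG)\gg1$. For $\Delta'=\Delta$ this is (H4). In the other case it follows from (H4), because $z_m$ is mixing and $m$ is large. By \eqref{Move} and \eqref{Tail},
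\[
\mu(\Delta\circ h\ne\Delta)\ll\sum_j\min\big(2^{-|j|},2^{|j|}\|h-1\|\big)\ll\|h-1\|^{1/2}.
\]
Hence $\one_\cG$ is $O(2^\ell)$-regular. By Step 1, Lemma \ref{Decor} applies to $\one_\cG$ and $|\Phi|^2\circ g^{-j_k}$, with $R=2^{\ell^2/2}$. It gives
\[
\mu\big((\one_\cG\circ g^{j_k})|\Phi|^2\big)=\mu(\cG)\|\Phi\|_2^2+O(2^{-\kappa\ell^2}).
\]
Together with \eqref{Parall} and \eqref{Gain}, this proves \eqref{Step}.
\end{proof}

\subsection{Proof of Proposition \ref{Minor}.}
By Lemma \ref{Count}(a), it suffices to show that $\nu(\one_\cC e^{i\theta S})$ is negligible.

\subsubsection{The case $\tau\le-\ell$}
Take $t_1=\tau$, $W=S$ and $M^*=1$ in Proposition \ref{Cancel}. Then $t_0\ge-L+\ell^2$, and
\[
\one_\cC e^{i\theta S}=\Phi\Psi,\qquad\Phi=\one_\cC e^{i\theta S_{[-L,t_0)}}.
\]
By Lemma \ref{Stable}, Lemma \ref{Thick} applies to $\Phi$. Since $\chi$ is $2^{C\ell}$-regular, the shears occurring in $Q$ change $\chi\circ g^{t_0}$ by $O(2^{C\ell-\ell^2/4})$ in $L^2$. So
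\[
\nu(\Phi\Psi)\approx\mu((\chi\circ g^{t_0})\Psi)\approx\mu((\chi\circ g^{t_0})\,Q\Psi)\ll2^{C\ell-\kappa\ell^2}.
\]

\subsubsection{The case $\tau>-\ell$}
Write $\one_\cC e^{i\theta S}=FMG$, where
\[
F=\one_\cC e^{i\theta S_{[-L,-\ell)}},\qquad M=e^{i\theta S_{[-\ell,\min(\ell,\tau))}},\qquad G=e^{i\theta S_{[\ell,\tau)}}.
\]
Nothing is discarded here. By Lemma \ref{Stable}, Proposition \ref{VdC} applies with $R=2^{\ell/8}$ and negligible $\delta$. It reduces the problem to
\[
\nu\big(\one_\cC\,e^{i\theta W_{[-L,-\ell)}}M^*\big),\qquad W_I=S_I\circ z_m-S_I,
\]
with $m$ and $M^*$ as in Proposition \ref{Cancel}.

Take $t_1=-\ell$ there. The integrand is $\Phi\Psi$, with $\Phi=\one_\cC e^{i\theta W_{[-L,t_0)}}$. By Lemma \ref{Stable}, the shears occurring in $Q$ change $\Phi$ only on a set of negligible $\nu$-measure. They preserve $\nu$, so
\[
\nu(\Phi\Psi)\approx\nu(\Phi\,Q\Psi),\qquad|\nu(\Phi\,Q\Psi)|\le\nu(|Q\Psi|).
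\]

The function $Q\Psi$ is an average of functions of $O(L)$ counts $S_J\circ h$, with $J\subset[0,1]$ and $\|h^{\pm1}\|\le2^{CL/\ell}$. By (H1), its oscillation on balls of radius $\eta$ has Haar mean $O(2^{CL/\ell}\eta)$. Hence $|Q\Psi|$ has a majorant $\phi\le1$ with
\[
\operatorname{Lip}\phi\le\eta^{-1},\qquad\mu(\phi)\le\|Q\Psi\|_2+O(2^{CL/\ell}\eta).
\]
For example, take $\phi(\Lambda)=\sup_{\Lambda'}\big(|Q\Psi|(\Lambda')-\operatorname{dist}(\Lambda,\Lambda')/\eta\big)$. Apply Proposition \ref{Rogers}(d) with $\eta=q^{-\kappa/2}$. Since $2^{CL/\ell}=q^{o(1)}$, we obtain
\[
\nu(|Q\Psi|)\le\|Q\Psi\|_2+O(q^{-\kappa/4}),
\]
which is negligible. \qed

\subsection{Proof of Theorem \ref{ThLat}.}
Propositions \ref{Major} and \ref{Minor} both apply at $\theta=\ell^3L^{-1/2}$. For small $\gamma$ they would contradict each other if $\sigma=0$, so $\sigma>0$. Insert them into
\[
\P(S=j)=\frac1{2\pi}\int_{-\pi}^\pi e^{-ij\theta}\,\E e^{i\theta S}\,d\theta .
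\]
The Gaussian integral over $|\theta|>\ell^3L^{-1/2}$ is negligible. So the result is $\gs_{\alpha,\sigma}(j,T)+O(\ell^{23}/L)$. It remains to take $\gamma<\eps/23$. \qed

\section{Variances.}\label{ScVar}

Consider the first rule, and write $E_j=E_{[j,j+1)}$. Integrating first in $y$ gives
\[
\alpha=\tfrac12\Vol(E_0)=\tfrac12d\,\omega_d\,\omega_r\,c^r\cdot\tfrac rn\ln2 .
\]
Write each lattice vector as a multiple of a primitive one. Proposition \ref{Rogers}(a),(b) then gives
\[
\Cov_\mu(f,f\circ g^j)=\frac1{2\zeta(n)}\sum_{a,b\ge1}\Vol(a^{-1}E_0\cap b^{-1}E_j).
\]
Summing over $j$ replaces $E_j$ by $E$, and $\Vol(a^{-1}E_0\cap b^{-1}E)=\max(a,b)^{-n}\Vol(E_0)$. Therefore
\[
\sigma^2=\frac\alpha{\zeta(n)}\sum_{a\ge1}\frac{2a-1}{a^n}=\alpha\Big(\frac{2\zeta(n-1)}{\zeta(n)}-1\Big).
\]
Since $T=\frac nr\log_2N$, this proves \eqref{Const}. The value agrees with \cite{BG}.

\appendix
\section{Counting modulo $q$}

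\begin{lemm}\label{Count}
(a) $\nu(\cC)\gg1/\log L$.

(b) For all $t$ and $\eta>0$, the $\nu$-expected number of vectors of $g^t\Lambda$ with $x\ne0$, $y\ne0$ and sup norm at most $\eta$ is $O(\eta^n\log L)$.

(c) For each fixed $\kappa>0$, $\nu(\lambda(g^t\Lambda)<2^{-\kappa\ell})$ is negligible, uniformly in $-L\le t\le L_++1$.
\end{lemm}

\begin{proof}
Modulo $q$, the lattice $q^{r/n}\Lambda$ is a uniformly distributed free submodule $\mathcal N$ of rank $d$ in $(\Z/q\Z)^n$. Since $q$ has at most $L$ prime factors, Mertens' theorem gives
\[
\sum_{e|q}\frac1e\le\prod_{p|q}\Big(1-\frac1p\Big)^{-1}\ll\log L .
\]

(a) Generate $\mathcal N$ by a random $n\times d$ matrix of full rank modulo every $p\mid q$. Then $\Lambda\in\cC$ exactly when the top $d\times d$ block is invertible. This has probability at least $\prod_{p|q}\prod_{i=1}^d(1-p^{-i})\gg1/\log L$.

(b) The group $GL_n(\Z/q\Z)$ is transitive on the elements of a given order $m$. So each of them lies in $\mathcal N$ with probability
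\begin{equation}\label{Order}
m^{-r}\prod_{p|m}\frac{1-p^{-d}}{1-p^{-n}}\le m^{-r}.
\end{equation}
Put $X=2^{(t+L)r/n}$ and $Y=q\,2^{-(t+L)d/n}$, so that $X^dY^r=q^r$. We must count integer vectors $(k,y)$ with $0<\|k\|_\infty\le\eta X$ and $0<\|y\|_\infty\le\eta Y$. A vector of order $q/e$ is divisible by $e$. So the expectation is
\[
\ll\sum_{e|q}\Big(\frac eq\Big)^r\Big(\frac{\eta X}e\Big)^d\Big(\frac{\eta Y}e\Big)^r=\eta^n\sum_{e|q}e^{-d}\ll\eta^n\log L .
\]

(c) We may assume $t\le L_+$, so that $X\le N_q$ and $Y\le q$. Let $\eta=2^{-\kappa\ell}$. By (b), only the vectors $(0,y)$ and $(k,0)$ remain to be considered.

A vector $(0,y)$ with $0<\|y\|_\infty\le\eta q$ has order $m\ge1/\eta$. There are at most $m^r$ elements $(0,y)$ of order $m$. If $\mathcal N$ contains one of them, it contains at least $\varphi(m)$, where $\varphi$ is Euler's function. By \eqref{Order}, this has probability at most $1/\varphi(m)$. With $\beta=\gamma/2$,
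\[
\sum_{m|q,\ m\ge1/\eta}\frac1{\varphi(m)}\le\eta^\beta\sum_{m|q}\frac{m^\beta}{\varphi(m)}
\le\eta^\beta\prod_{p|q}(1+Cp^{\beta-1})\le\eta^\beta\exp(CL^\beta).
\]
This is negligible, since $L^\beta=o(\ell)$.

If $d\le r$, then $X\le q$, and the same argument handles the vectors $(k,0)$. If $d>r$, then $X^d\le q^r$, and their expected number is
\[
\ll\sum_{e|q}(e/q)^r(\eta X/e)^d\ll\eta^d\log L.\qedhere
\]
\end{proof}

\end{document}
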